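\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Cheeger Inequalities for Vertex Expansion:\\ Arboricity, Directed Graphs and Higher Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwok, Lau and Tung proved that the vertex expansion $\psi$ and the reweighted spectral gap $\lambda_2^*$ of a graph with maximum degree $d$ satisfy $\psi\lesssim\sqrt{\lambda_2^*\log d}$. We strengthen this inequality in three ways. Let $a\le d$ be the arboricity of the graph.
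\begin{itemize}
\item We prove $\psi\lesssim\sqrt{\lambda_2^*\log a}$, also for directed graphs. This removes the extra logarithm in the directed inequality of Lau, Tung and Wang and answers their question.
\item If $\lambda_k^*\ge2\lambda_2^*$, then $\psi\lesssim k\lambda_2^*/\sqrt{\lambda_k^*}$, with no dependence on the degrees at all.
\item The $k$-way vertex expansion of an undirected graph satisfies
\[
\psi_k\lesssim\sqrt{\lambda_k^*\log k\log a}+\lambda_k^*\cdot\frac{k\log(ak)}{\log k}.
\]
\end{itemize}
All three bounds are optimal up to a constant factor. For the last one we construct matching examples for all values of $k$, $a$ and $\lambda_k^*$.
\end{abstract}

\section{Introduction}

Boyd, Diaconis and Xiao~\cite{BDX04} asked how large the spectral gap of a Markov chain can be, when its stationary distribution is prescribed and it must move along the edges of a given graph. The answer is governed by vertex expansion. We state the definitions for directed graphs, and regard an undirected edge as a pair of opposite arcs. Throughout, $G=(V,E)$ has at least one edge, $\pi$ is a positive probability distribution on $V$, and $2\le k\le|V|$. We write $\log x$ for $\max\{1,\ln x\}$.

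\begin{definition}[Reweighted Eigenvalues~\cite{BDX04,KLT22,LTW23}]
A reweighting of $G$ is a function $A:E\to\R_{\ge0}$ with $\sum_vA(u,v)=\sum_vA(v,u)\le\pi(u)$ for all $u\in V$. Let $\lambda_k(A)\in[0,2]$ be the $k$-th smallest eigenvalue in $L^2(\pi)$ of the quadratic form
\[
\En_A(f):=\frac12\sum_{uv\in E}A(u,v)\,|f(u)-f(v)|^2,
\]
and let $\lambda_k^*(G):=\max_A\lambda_k(A)$.
\end{definition}

A reweighting is the stationary flow of a Markov chain on $G$, with the unused capacity serving as holding probability. For undirected graphs one may symmetrize $A$ without changing $\En_A$, so $\lambda_k^*$ agrees with the definition by reversible chains in~\cite{KLT22}.

\begin{definition}[Vertex Expansion~\cite{KLT22,LTW23}]
Let $\partial S$ be the set of vertices outside $S$ that receive an arc from $S$, and let $\psi(S):=\pi(\partial S)/\pi(S)$. For an undirected graph,
\[
\psi(G):=\min\Big\{1,\min_{0<\pi(S)\le1/2}\psi(S)\Big\},\qquad
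\psi_k(G):=\min\Big\{1,\min_{S_1,\dots,S_k}\max_i\psi(S_i)\Big\},
\]
where $S_1,\dots,S_k$ are nonempty and pairwise disjoint. For a directed graph,
\[
\vec\psi(G):=\min_{\emptyset\ne S\subsetneq V}\frac{\pi(\partial S)}{\min\{\pi(S),\pi(V\setminus S)\}}.
\]
\end{definition}

Undirected graphs satisfy $\vec\psi(G)\le\psi(G)\le2\vec\psi(G)$; see Section~\ref{sec:prelim}. Building on Roch~\cite{Roc05} and on Olesker-Taylor and Zanetti~\cite{OTZ22}, Kwok, Lau and Tung proved the following theorem. Jain, Pham and Vuong~\cite{JPV22} obtained it independently for uniform $\pi$.

\begin{theorem}[Cheeger Inequality for Vertex Expansion~\cite{KLT22}]\label{thm:KLT}
An undirected graph with maximum degree $d$ satisfies $\psi(G)^2/\log d\lesssim\lambda_2^*(G)\lesssim\psi(G)$.
\end{theorem}

They also showed that $\log d$ cannot be replaced by a smaller function of $d$. This leaves open whether the maximum degree is the right parameter, whether the inequality survives in directed graphs, and what its sharp form is for higher eigenvalues.

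\subsection{Our Results}

We address these three questions. The easy directions $\lambda_2^*\lesssim\vec\psi$ and $\lambda_k^*\lesssim\psi_k$ are in~\cite{LTW23,KLT22}, so we state only the hard directions.

\subsubsection{Cheeger Inequality with Arboricity}

The arboricity of $G$ is the least number of forests that cover its underlying undirected graph. It is at most $d$, and it is within a constant factor of the largest average degree of a subgraph.

\begin{theorem}[Cheeger Inequality with Arboricity]\label{thm:main}
For any directed or undirected graph $G$ with arboricity $a$ and any $\pi$,
\[
\vec\psi(G)\lesssim\sqrt{\lambda_2^*(G)\log a}.
\]
A set that attains the bound can be found in randomized polynomial time.
\end{theorem}

So graphs of bounded arboricity satisfy the classical form $\psi^2\lesssim\lambda_2^*\lesssim\psi$ of Cheeger's inequality, however large their degrees are. The factor $\log a$ is optimal by the spherical example in~\cite[Section 8]{KLT22}. The usual spectral estimate now bounds the fastest mixing time by $O(\log a\cdot\log\pi_{\min}^{-1}/\vec\psi^{\,2})$.

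For directed graphs, Lau, Tung and Wang~\cite{LTW23} proved $\vec\psi\lesssim(\lambda_2^*\log(d/\vec\psi))^{1/2}$ and asked whether the term $\log(1/\vec\psi)$ is needed. Theorem~\ref{thm:main} shows that it is not. Our proof also removes the factor $\log(1/\vec\phi)$ from their inequality for directed edge conductance, whose definitions we recall in Section~\ref{sec:edge}.

\begin{theorem}[Directed Edge Conductance]\label{thm:edge}
Any edge-weighted directed graph satisfies $\vec\phi(G)\lesssim(\vec\lambda_2^{e*}(G))^{1/2}$.
\end{theorem}

\subsubsection{Improved Cheeger Inequality}

It is shown in~\cite{KLT22} that $\psi\lesssim k^{3/2}\lambda_2^*\log d/\sqrt{\lambda_k^*}$. We prove that a gap of a factor two in the reweighted spectrum makes the degrees irrelevant.

\begin{theorem}[Improved Cheeger Inequality]\label{thm:improved}
Let $G$ be a directed or undirected graph with arboricity $a$ and $\lambda_k^*(G)>0$. If $\lambda_k^*(G)\ge2\lambda_2^*(G)$, then $\vec\psi(G)\lesssim k\lambda_2^*(G)/\sqrt{\lambda_k^*(G)}$. Without this assumption,
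\[
\vec\psi(G)\lesssim\big(k+\sqrt{\log a}\big)\,\frac{\lambda_2^*(G)}{\sqrt{\lambda_k^*(G)}}.
\]
\end{theorem}

Both terms are needed. The cycle on $n$ vertices has $\psi\asymp1/n$, $\lambda_2^*\lesssim1/n^2$ and $\lambda_k^*\gtrsim k^2/n^2$. Any tight example for Theorem~\ref{thm:main} is tight for the second term, as $\lambda_k^*\ge\lambda_2^*$.

\subsubsection{Higher-Order Cheeger Inequality}

The bounds in~\cite{KLT22} are $\psi_k\lesssim k^{9/2}\log k\sqrt{\lambda_k^*\log d}$ and $\psi_{k/2}\lesssim\sqrt k\log k\sqrt{\lambda_k^*\log d}$. We determine the optimal bound for all $k$ sets.

\begin{theorem}[Higher-Order Cheeger Inequality]\label{thm:higher}
For any undirected graph $G$ with arboricity $a$ and any $\pi$,
\[
\psi_k(G)\lesssim\sqrt{\lambda_k^*(G)\log k\log a}+\lambda_k^*(G)\cdot\frac{k\log(ak)}{\log k}.
\]
If the maximum degree $d$ is less than $k$, the second term may be replaced by $\lambda_k^*(G)\,d\log k/\log d$.
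\end{theorem}

Since $\psi_k\le1$, this gives $\psi_k\lesssim\sqrt{k\lambda_k^*(1+\log a/\log k)}$, which is smaller than the earlier bound for $k/2$ sets. When $\lambda_k^*$ is small, the first term dominates and the dependence on $k$ is only $\sqrt{\log k}$. The two-term shape is the true answer.

\begin{theorem}[Tight Examples]\label{thm:tight}
For all integers $k,a\ge2$ and all $\lambda\in(0,1]$, there are an undirected graph $G$ of arboricity at most $a$ and a distribution $\pi$ such that $\lambda_k^*(G)\lesssim\lambda$ and
\[
\psi_k(G)\gtrsim\min\Big\{1,\ \sqrt{\lambda\log k\log a}+\lambda\cdot\frac{k\log(ak)}{\log k}\Big\}.
\]
\end{theorem}

\subsection{Related Work}

{\bf Refinements of Theorem~\ref{thm:KLT}:}
For undirected graphs and uniform $\pi$, Spalding-Jamieson showed that $\log d$ may be replaced by the square of a padded decomposition parameter~\cite{SJ25}, or by $\log|V|/\log\log|V|$~\cite{SJ26}. The first result gives a factor $\log^2g$ for graphs of genus $g$ and $\log^2h$ for $K_h$-minor-free graphs. Theorem~\ref{thm:main} reduces these to $\log g$ and $\log h$. For the complete graph with every edge subdivided, all the earlier factors grow with $|V|$, while $a\le2$. On dense graphs the bounds of~\cite{SJ25,SJ26} can be smaller than $\log a$.

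{\bf Edge Conductance:}
Theorem~\ref{thm:improved} matches the inequality $\phi\lesssim k\lambda_2/\sqrt{\lambda_k}$ of Kwok, Lau, Lee, Oveis Gharan and Trevisan~\cite{KLLOT13}. Higher-order Cheeger inequalities are due to~\cite{LOT12,LRTV12}. Li~\cite{Li26} recently proved the sharp bound $\phi_k\lesssim\sqrt{\lambda_k\log k}$, improving a polylogarithmic bound in Lau's book manuscript~\cite{Lau}. Theorem~\ref{thm:higher} is its counterpart for vertex expansion. The linear term has no analog for edges. It appears because one vertex can lie in the boundary of many sets.

\subsection{Techniques}

{\bf Arboricity and Directed Graphs:}
The proofs in~\cite{OTZ22,KLT22,JPV22,LTW23} first project the semidefinite solution $f$ to a one-dimensional solution of the same quadratic program, and then round it. We map $f$ directly to an $\ell_1$ solution, and apply Cauchy--Schwarz before bounding the Gaussian factors. These factors then multiply $\min\{|f(u)|,|f(v)|\}$ instead of $|f(u)-f(v)|$. They can therefore be charged to either end of an edge, independently of the dual solution. The use of Gaussian maxima goes back to~\cite{LRV13}, and the final threshold rounding is from~\cite{LTW23}.

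{\bf Improved Cheeger Inequality:}
We apply the step function argument of~\cite{KLLOT13} to several disjointly supported Lipschitz functions of $f$ at once. Having $j$ such functions gains a factor $j^2$, which pays for the mass that they miss.

{\bf Multiway Vertex Expansion:}
We first find a constant fraction of the required sets. This uses a variant of orthogonal separators~\cite{CMM06,LM14}, sampled in the manner of Kleinberg and Tardos~\cite{KT02}. To obtain exactly $k$ sets, we fix a maximal family of ``cores'' and solve the semidefinite program again on the functions with mean zero on every core. For edge conductance, related notions of cores and stable sets are used in~\cite{OT14,Lau,Li26}, and Li also passes to subspaces with little mass on the sets already chosen.

{\bf Tight Examples:}
We combine a Gaussian construction similar to that in~\cite{LRV13} with Borell's isoperimetric theorem~\cite{Bor85}. The star plays the same role here as the single hyperedge does in~\cite{LM14}.

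\section{Preliminaries}\label{sec:prelim}

The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants. For a scalar or vector valued function $f$ on $V$, let $|f(v)|$ be the Euclidean norm, $\|f\|_1:=\sum_v\pi(v)|f(v)|$ and $\|f\|_2^2:=\sum_v\pi(v)|f(v)|^2$. Write $\nabla f(uv):=|f(u)-f(v)|$ and $N[S]:=S\cup\partial S$. Any $a$ standard Gaussian variables, independent or not, satisfy $\E\max_iZ_i^2\lesssim\log a$.

\subsubsection*{Graphs}

Split the edges into $a$ forests, root every tree, and call the child end of each edge its \emph{owner}. Every vertex owns at most $a$ edges. This is all that we use about arboricity.

Let $G$ be undirected. Clearly $\vec\psi\le\psi$. For $\psi\le2\vec\psi$, we may assume that $\vec\psi<1/2$ and that the optimal set $S$ for $\vec\psi$ has $\pi(S)>1/2$. Then $T=V\setminus N[S]$ has $\partial T\subseteq\partial S$ and $\pi(T)\ge\pi(V\setminus S)/2$, so $\psi(T)\le2\vec\psi$.

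\subsubsection*{Duality}

For a symmetric function $c\ge0$ on the edges, define
\[
\|c\|_*:=\max_A\frac12\sum_{uv\in E}A(u,v)c(uv),
\]
where $A$ ranges over reweightings. This is monotone, homogeneous and subadditive in $c$, and $\|cc'\|_*^2\le\|c^2\|_*\|c'^2\|_*$ by Cauchy--Schwarz. For $b:V\to\R_{\ge0}$, the capacity constraints give
\begin{equation}\label{eq:cover}
c(uv)\le b(u)+b(v)\ \text{ for all }uv\in E\quad\Longrightarrow\quad\|c\|_*\le\|b\|_1.
\end{equation}
By linear programming duality, there are $q:V\to\R_{\ge0}$ and $r:V\to\R$ with
\begin{equation}\label{eq:LP}
c(uv)+r(u)-r(v)\le q(v)\ \text{ for all arcs }uv,\qquad\|q\|_1=2\|c\|_*.
\end{equation}
If $G$ is undirected, adding the constraints of two opposite arcs shows that $g=q/2$ satisfies $c(uv)\le g(u)+g(v)$ and $\|g\|_1=\|c\|_*$.

The next lemma is a subspace version of the dual programs in~\cite{Roc05,KLT22}.

\begin{lemma}[Embedding in a Subspace]\label{lem:dual}
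Let $1\le j\le k$, and let $W\subseteq\R^V$ have codimension at most $k-j$. There is a vector valued function $F$ on $V$ whose coordinates lie in $W$, such that
\[
\sum_v\pi(v)F(v)F(v)^T\preceq I,\qquad\|F\|_2^2=j,\qquad\|(\nabla F)^2\|_*\le j\lambda_k^*.
\]
\end{lemma}

\begin{proof}
Let $L_A$ be the operator of $\En_A$ on $L^2(\pi)$. Consider the compact convex set of self-adjoint operators $Y$ with range in $W$, $0\preceq Y\preceq I$ and $\tr Y=j$. For each $A$, the span of the first $k$ eigenfunctions meets $W$ in dimension at least $j$, so some such $Y$ has $\tr(YL_A)\le j\lambda_k^*$. By the minimax theorem, one $Y$ works for all $A$. If $Y$ has eigenvalues $y_i$ and orthonormal eigenfunctions $\phi_i$, take $F=(\sqrt{y_i}\,\phi_i)_i$.
\end{proof}

Taking $k=2$ and $j=1$, we get an embedding $f$ with
\begin{equation}\label{eq:f}
\textstyle\sum_v\pi(v)f(v)=0,\qquad\|f\|_2=1,\qquad\|(\nabla f)^2\|_*\le\lambda_2^*.
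\end{equation}

\begin{fact}\label{fact:disjoint}
If $y_1,\dots,y_{2k}:V\to\R$ have disjoint supports and $\|y_i\|_2^2\ge\kappa>0$, then $\lambda_k(A)\le\frac2{k\kappa}\sum_i\En_A(y_i)$.
\end{fact}

\begin{proof}
Use the span of the $k$ functions of least energy. Each edge meets at most two supports, so $\En_A(\sum c_iy_i)\le2\sum c_i^2\En_A(y_i)$.
\end{proof}

\subsubsection*{Threshold Rounding}

For $x:V\to\R$, let $D(x):=\min_t\|x-t\|_1$. This is a seminorm. It equals $\|x\|_1$ if the support of $x$ has weight at most $1/2$.

\begin{lemma}[\cite{LTW23}]\label{lem:round}
Every $x:V\to\R$ satisfies $\vec\psi(G)\,D(x)\le2\|\nabla x\|_*$.
\end{lemma}

\begin{proof}
Take $q,r$ from \eqref{eq:LP} with $c=\nabla x$. Both functions $y=r\pm x$ satisfy $y(u)-y(v)\le q(v)$ on every arc $uv$. Let $S_t=\{y>t\}$. If $v\in\partial S_t$, then $y(v)\le t<y(v)+q(v)$. Hence
\[
\vec\psi(G)\,D(y)=\vec\psi(G)\int_\R\min\{\pi(S_t),1-\pi(S_t)\}\,dt\le\int_\R\pi(\partial S_t)\,dt\le\|q\|_1.
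\]
Finally, $2D(x)\le D(r+x)+D(r-x)$.
\end{proof}

\section{Cheeger Inequality with Arboricity}\label{sec:main}

This section proves Theorems~\ref{thm:main} and~\ref{thm:edge}. We first analyze a random map from vectors to real numbers, and then pass its output to Lemma~\ref{lem:round}.

\subsection{Gaussian Projection}

Let $f$ satisfy \eqref{eq:f}. Write $f(v)=s_v\theta_v$ with $s_v\ge0$ and $|\theta_v|=1$, so that
\begin{equation}\label{eq:polar}
|f(u)-f(v)|^2=(s_u-s_v)^2+s_us_v|\theta_u-\theta_v|^2.
\end{equation}
For a standard Gaussian vector $h$, define
\[
x(v):=s_v^2\sin\ip h{\theta_v},\qquad Z_{uv}:=\frac{\ip h{\theta_u-\theta_v}}{|\theta_u-\theta_v|},\qquad c(uv):=\min\{s_u,s_v\}\,(2+|Z_{uv}|),
\]
with $Z_{uv}=0$ if $\theta_u=\theta_v$.

\begin{proposition}[Projection to $\ell_1$]\label{prop:proj}
We have $\nabla x\le(\nabla f)^2+c\,\nabla f$ on every edge, and $\E\,D(x)\ge1/(2e)$.
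\end{proposition}

\begin{proof}
Consider two vertices with $s_v\le s_u$. Then
\[
|x(u)-x(v)|\le s_u^2-s_v^2+s_v^2|\ip h{\theta_u-\theta_v}|=(s_u-s_v)^2+2s_v(s_u-s_v)+s_v^2|\theta_u-\theta_v||Z_{uv}|.
\]
By \eqref{eq:polar}, both $s_u-s_v$ and $s_v|\theta_u-\theta_v|$ are at most $|f(u)-f(v)|$. This gives the first claim.

Let $\rho=\ip{\theta_u}{\theta_v}$. The Gaussian characteristic function gives $\E[\sin\ip h{\theta_u}\sin\ip h{\theta_v}]=e^{-1}\sinh\rho$. Since $\sinh1\ge1$ and $\sinh1-\sinh\rho\ge1-\rho$,
\[
\E|x(u)-x(v)|\ge\E\big[(x(u)-x(v))\sin\ip h{\theta_u}\big]=\frac{s_u^2\sinh1-s_v^2\sinh\rho}e\ge\frac{s_u^2-\rho s_v^2}e\ge\frac{|f(u)-f(v)|^2}{2e}.
\]
The last inequality is linear in $\rho$ and is immediate for $\rho=\pm1$. The second claim follows, as $D(x)\ge\frac12\sum_{u,v}\pi(u)\pi(v)|x(u)-x(v)|$ and $\sum_{u,v}\pi(u)\pi(v)|f(u)-f(v)|^2=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

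Let $\lambda=\lambda_2^*\le2$. Proposition~\ref{prop:proj} and Cauchy--Schwarz give
\begin{equation}\label{eq:CS}
\|\nabla x\|_*\le\lambda+\sqrt{\lambda\,\|c^2\|_*}.
\end{equation}
Let $b(v)$ be $s_v^2$ times the maximum of $(2+|Z_{uv}|)^2$ over the edges owned by $v$. Here and below, an empty maximum is zero. Then $c(uv)^2$ is at most the value of $b$ at the owner of $uv$. By \eqref{eq:cover},
\[
\E\|c^2\|_*\le\sum_v\pi(v)\,\E\,b(v)\lesssim\log a.
\]
Taking expectations in Lemma~\ref{lem:round} yields $\vec\psi(G)\lesssim\lambda+\sqrt{\lambda\log a}\lesssim\sqrt{\lambda\log a}$.

For the algorithm, note that $D(x)\le1$. So with constant probability, both $D(x)\gtrsim1$ and $\|c^2\|_*\lesssim\log a$. The embedding $f$ comes from a semidefinite program, and Lemma~\ref{lem:round} needs one linear program and two sweeps.\qed

\subsection{Proof of Theorem~\ref{thm:edge}}\label{sec:edge}

Let $w$ be the arc weights, and let $\pi(v)$ be the total weight of the arcs at $v$, scaled so that $\pi(V)=1$. In~\cite{LTW23}, $\vec\phi(G)$ is defined like $\vec\psi(G)$, with the weight of the arcs leaving $S$ in the numerator. Also $\vec\lambda_2^{e*}(G)$ is the maximum of $\lambda_2(A)$ over circulations $0\le A\le w$.

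Define $\|\cdot\|_*$ using these circulations. Lemma~\ref{lem:dual} is unchanged. In \eqref{eq:LP} there is now one variable $q(uv)\ge0$ for each arc, with $\sum w(uv)q(uv)=2\|c\|_*$. The arc $uv$ leaves $S_t$ only for $t$ in an interval of length at most $q(uv)$, so Lemma~\ref{lem:round} holds for $\vec\phi$. Finally,
\[
\E\|c^2\|_*\le\sum_{uv\in E}w(uv)\,\E\,c(uv)^2\lesssim\sum_v\pi(v)s_v^2=1,
\]
and \eqref{eq:CS} completes the proof.\qed

\section{Improved Cheeger Inequality}\label{sec:improved}

We now prove Theorem~\ref{thm:improved}. Put $\lambda=\lambda_2^*$, $\Lambda=\lambda_k^*$ and $\eta=\lambda/\Lambda$. If $\lambda=0$ or $\Lambda<2\lambda$, the required bound follows from Theorem~\ref{thm:main}. So assume $0<\eta\le1/2$. We must show that $\vec\psi\lesssim k\sqrt{\lambda\eta}$.

Fix $f$ as in \eqref{eq:f}, and fix a reweighting $A$ with $\lambda_k(A)=\Lambda$. Call $y:V\to\R$ \emph{Lipschitz} if $|y(u)-y(v)|\le|f(u)-f(v)|$ for all $u,v\in V$. The first step rounds a family of Lipschitz functions, and the second step finds a good family.

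\subsection{Rounding Lipschitz Functions}

\begin{proposition}[Rounding Several Functions]\label{prop:bumps}
Let $y_1,\dots,y_j\ge0$ be Lipschitz, with disjoint supports of total weight at most $1/2$. Suppose that $j\le64k$ and that $\|y_i\|_2^2\ge M>0$ for all $i$. Then
\[
\vec\psi(G)\lesssim\sqrt{\lambda/M}\qquad\text{and}\qquad\vec\psi(G)\lesssim\frac{k\sqrt{\lambda\eta}}{j^2M}.
\]
\end{proposition}

\begin{proof}
For the first bound, apply Lemma~\ref{lem:round} to $x=y_1^2$. We have $D(x)=\|y_1\|_2^2$ and $\nabla x(uv)\le\nabla f(uv)(y_1(u)+y_1(v))$, so $\|\nabla x\|_*\le\sqrt{2\lambda}\,\|y_1\|_2$.

For the second bound, let $\kappa=5\eta/k$. Disjointly supported Lipschitz functions have total energy $\En_A$ at most $2\lambda$. By Fact~\ref{fact:disjoint}, there cannot be $2k$ of them with squared norm at least $\kappa$.

For each $i$, choose breakpoints $0=t_0<t_1<\dots<t_{n_i}$ greedily. Let $t_l$ be the least number for which the tent $\max\{0,\min\{y_i-t_{l-1},\,t_l-y_i\}\}$ has squared norm $\kappa$, and stop when there is no such number. At that point $\|(y_i-t_{n_i})_+\|_2^2<\kappa$. All the tents are Lipschitz and have disjoint supports, so $\sum_in_i<2k$.

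Let $\rho_i(t)$ be the distance from $t$ to the breakpoints of $y_i$, and let $\rho(v)=\sum_i\rho_i(y_i(v))$. Then $\|\rho\|_2^2\le\sum_i(n_i+1)\kappa\lesssim\eta$. The set $I=\{i:n_i\le4k/j\}$ has at least $j/2$ elements. Define
\[
x(v):=\sum_{i\in I}\int_0^{y_i(v)}\rho_i(t)\,dt.
\]
The breakpoints cut $[0,y_i(v)]$ into at most $n_i+1$ intervals, and an interval of length $\ell$ contributes at least $\ell^2/4$. So the $i$-th integral is at least $y_i(v)^2/(4n_i+4)$, and $D(x)=\|x\|_1\gtrsim j^2M/k$.

Each $\rho_i$ is $1$-Lipschitz on $\R$, and at most two indices $i$ contribute to an edge. Hence $\nabla x(uv)\le2\nabla f(uv)^2+\nabla f(uv)\min\{\rho(u),\rho(v)\}$. This gives $\|\nabla x\|_*\le2\lambda+\sqrt\lambda\,\|\rho\|_2\lesssim\sqrt{\lambda\eta}$, because $\lambda=\Lambda\eta\le2\eta$. Now apply Lemma~\ref{lem:round}.
\end{proof}

A Lipschitz function with variance $\sigma^2$ supplies such a family with $j=1$ and $M=\sigma^2/2$: subtract a median, and keep the larger of the positive and negative parts.

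\subsection{Constructing Lipschitz Functions}

Let $\Psi$ be any vector valued function on $V$. Projecting its coordinates onto the first $k-1$ eigenfunctions of $\En_A$ gives a function with values in a subspace $U$ of dimension less than $k$, and
\begin{equation}\label{eq:lowdim}
\sum_v\pi(v)\dist(\Psi(v),U)^2\le\En_A(\Psi)/\Lambda.
\end{equation}

{\bf Case 1: $\eta\ge c/k$.} Here $c$ is a small absolute constant, fixed below. By \eqref{eq:lowdim} with $\Psi=f$, the projection of $f$ to $U$ has squared norm at least $1/2$. So some unit vector $z$ makes the variance of $\ip zf$ at least $1/(2k)$. The first bound in Proposition~\ref{prop:bumps} gives $\vec\psi\lesssim\sqrt{k\lambda}\lesssim k\sqrt{\lambda\eta}$.

\smallskip
{\bf Case 2: $\eta<c/k$.} For integers $t\ge0$, put $r_t=4^{-t}/2$ and $\delta_t=4^{-(3/2)^t}$, and define
\[
H_t:=\big\{v\in V:\ \pi(\{u:|f(u)-f(v)|\le r_t\})\ge\delta_t\big\}.
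\]
Suppose that $H_0$ contains a vertex $v$. The Lipschitz function $|f-f(v)|$ has squared norm at least $1$, and it is at most $1/2$ on a set of weight at least $1/4$. Its variance is therefore $\Omega(1)$, and the second bound in Proposition~\ref{prop:bumps} finishes the proof. So assume $H_0=\emptyset$.

Let $T$ be the first index with $\delta_T\le1/(64k)$. We claim that $\pi(H_T)\ge1/2$. Since $(3/2)^{T-1}\le\ln(64k)$, we have $r_T^2\gtrsim\log^{-7}k$. Thus $r_T^2\ge4\eta\ln(64k)$ if $c$ is small enough. The Gaussian kernel is positive semidefinite, so there are unit vectors $\Psi(v)$ with
\[
\ip{\Psi(u)}{\Psi(v)}=\exp\big(-|f(u)-f(v)|^2/(8\eta)\big).
\]
They satisfy $(\nabla\Psi)^2\le(\nabla f)^2/(4\eta)$, so the right side of \eqref{eq:lowdim} is at most $1/4$. If the claim fails, then $Y=\sum_{v\notin H_T}\pi(v)\Psi(v)\Psi(v)^T$ has trace at least $1/4$ on $U$, and so $\tr(Y^2)\ge1/(16k)$. This contradicts
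\[
\tr(Y^2)=\sum_{u,v\notin H_T}\pi(u)\pi(v)e^{-|f(u)-f(v)|^2/(4\eta)}\le\delta_T+e^{-r_T^2/(4\eta)}\le\frac1{32k}.
\]

By the claim, some $t<T$ has $\pi(H_{t+1}\setminus H_t)\ge2^{-t-2}$. A ball of radius $r_t$ around a point of this set has weight less than $\delta_t$. So the set contains $j=\lceil2^{-t-2}/\delta_t\rceil\le64k$ vertices $v_i$ whose images under $f$ are more than $r_t$ apart. The Lipschitz functions $y_i=(r_t/2-|f-f(v_i)|)_+$ have disjoint supports, of total weight at most $j\delta_t\le1/2$. As $v_i\in H_{t+1}$, we have $\|y_i\|_2^2\ge M:=(r_t/4)^2\delta_t^{3/2}$. Hence
\[
j^2M\gtrsim64^{-t}\delta_t^{-1/2}\gtrsim1,
\]
and Proposition~\ref{prop:bumps} completes the proof of Theorem~\ref{thm:improved}.\qed

\section{Higher-Order Cheeger Inequality}\label{sec:higher}

The proof of Theorem~\ref{thm:higher} has three steps. We construct random separators with small vertex boundaries, use them to find a constant fraction of the required sets, and then use cores to obtain all $k$ sets.

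In this section $G$ is undirected. Let $m=k$, or let $m=d+1$ if $d<k$. Fix any positive $\lambda\ge\lambda_k^*$, and define
\[
\Phi:=\sqrt{\lambda\log k\log a}+\lambda\cdot\frac{m\log k\log(am)}{\log^2m}.
\]
It suffices to prove $\psi_k\lesssim\Phi$. Since $\psi_k\le1$, we may assume that $\Phi$ is below any absolute constant. We use the following form of threshold rounding.

\begin{lemma}[Level Sets]\label{lem:level}
Let $x,b:V\to\R_{\ge0}$ satisfy $\nabla x(uv)\le b(u)+b(v)$ on all edges, and let $X_t=\{x-b>t\}$. Then $\int_0^\infty\pi(\partial X_t)\,dt\le2\|b\|_1$, and every $S\subseteq V$ satisfies
\[
\sum_{v\in S}\pi(v)x(v)-\|b\|_1\le\int_0^\infty\pi(X_t\cap S)\,dt\le\sum_{v\in S}\pi(v)x(v).
\]
In particular, if $x\neq0$ and $\|b\|_1\le\|x\|_1/2$, then some nonempty subset $X$ of the support of $x$ has $\psi(X)\le4\|b\|_1/\|x\|_1$.
\end{lemma}

\begin{proof}
The function $y=x-b$ satisfies $y(u)\le y(v)+2b(v)$ on every edge. So $v\in\partial X_t$ only if $y(v)\le t<y(v)+2b(v)$. The middle integral equals $\sum_{v\in S}\pi(v)y(v)_+$. The last claim follows by averaging over $t$.
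\end{proof}

Let $F$ be any embedding given by Lemma~\ref{lem:dual}, with $\|F\|_2^2=j\le k$. By \eqref{eq:LP}, there is $g\ge0$ with
\[
\nabla F(uv)^2\le g(u)+g(v),\qquad\|g\|_1\le\lambda j.
\]
Write $F(v)=s_v\theta_v$ as before, and call $\mu(S):=\sum_{v\in S}\pi(v)s_v^2$ the \emph{mass} of $S$. Let $b_0(v):=2s_v\sqrt{2g(v)}+2g(v)$. By considering the end of an edge with the larger value of $g$, and by Cauchy--Schwarz,
\begin{equation}\label{eq:radial}
|s_u^2-s_v^2|\le b_0(u)+b_0(v)\ \text{ for all }uv\in E,\qquad\|b_0\|_1\lesssim\sqrt\lambda\,j\le\Phi j.
\end{equation}

\subsection{Gaussian Separators}

Set
\[
\beta^2:=8\ln(100k),\qquad z^2:=8\log(am/\Phi),\qquad\epsilon:=\frac{\log m}{100\beta z}\le\frac1{100}.
\]
These parameters satisfy
\begin{equation}\label{eq:param}
\lambda m\epsilon^{-2}\asymp\frac{\lambda\beta^2mz^2}{\log^2m}\lesssim\Phi.
\end{equation}
Indeed, $z^2\lesssim\log(am)+\log(1/\Phi)$, so this is the definition of $\Phi$ when $\Phi\ge m^{-2}$. Otherwise $m\le\Phi^{-1/2}$, and the extra term is at most $\lambda\beta^2m\log(1/\Phi)\lesssim\Phi^{3/2}\log(1/\Phi)\lesssim\Phi$.

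Call an edge $uv$ \emph{short} if $\nabla F(uv)<\epsilon\max\{s_u,s_v\}$, and \emph{long} otherwise. The ends of a short edge lie in $V_+:=\{v:s_v>0\}$, and $1/2\le s_u/s_v\le2$. If $w$ is the end with the larger value of $g$, then \eqref{eq:polar} gives
\begin{equation}\label{eq:short}
|\theta_u-\theta_v|\le2\epsilon,\qquad|\theta_u-\theta_v|^2\le4g(w)/s_w^2.
\end{equation}
For $v\in V_+$, let $p_v(h):=\exp(\beta\ip h{\theta_v}-\beta^2/2)$. This is the density of the Gaussian with mean $\beta\theta_v$ relative to the standard Gaussian measure $\gamma$.

\begin{lemma}[Charging Short Edges]\label{lem:R}
There are functions $R_v(h)\ge0$ for $v\in V_+$ such that $|p_u-p_v|\le R_u+R_v$ for every short edge $uv$, and $\sum_{v\in V_+}\pi(v)s_v^2\int R_v\,d\gamma\lesssim\Phi j$.
\end{lemma}

\begin{proof}
Let $M=\Phi/(\lambda\beta^2)$. By \eqref{eq:param}, $M\gtrsim mz^2/\log^2m\gtrsim1$. Consider a short edge $uv$ owned by $v$, with $\theta_u\ne\theta_v$. (If $\theta_u=\theta_v$, there is nothing to charge.) Put
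\[
\sigma=\beta|\theta_u-\theta_v|\le\frac{\log m}{50z}\le\frac z{50},\qquad Z_{uv}=\frac{\ip{h-\beta\theta_v}{\theta_u-\theta_v}}{|\theta_u-\theta_v|}.
\]
Then $\Delta:=\ln(p_u/p_v)=\sigma Z_{uv}-\sigma^2/2$, and $|p_u-p_v|=(e^{|\Delta|}-1)\min\{p_u,p_v\}$.

Suppose that $|Z_{uv}|\le z$, so that $|\Delta|\le2\sigma z\le(\log m)/25$. If $|\Delta|\le1$, then
\[
e^{|\Delta|}-1\le2\sigma|Z_{uv}|+\sigma^2\le(M+1)\sigma^2+Z_{uv}^2/M.
\]
If $|\Delta|>1$, then $2\sigma z>1$, and so $e^{|\Delta|}\le4\sigma^2z^2e^{(\log m)/25}\lesssim M\sigma^2$. Thus there is an absolute constant $C$ such that, for all $h$,
\[
|p_u-p_v|\le\big(CM\sigma^2+Z_{uv}^2/M\big)\min\{p_u,p_v\}+(p_u+p_v)\one[|Z_{uv}|>z].
\]
Charge the first term to the end with larger $g$ using \eqref{eq:short}, and the other two terms to the owner. That is, with $u$ ranging over the short edges owned by $v$, define
\[
R_v:=\frac{4CM\beta^2g(v)}{s_v^2}\,p_v+\frac{p_v}M\max_uZ_{uv}^2+\sum_u(p_u+p_v)\one[|Z_{uv}|>z].
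\]
The law of $Z_{uv}$ is $N(0,1)$ under $p_v\,d\gamma$, and it is $N(\sigma,1)$ under $p_u\,d\gamma$. Therefore
\[
\int R_v\,d\gamma\lesssim\frac{M\beta^2g(v)}{s_v^2}+\frac{\log a}M+ae^{-z^2/8}\lesssim\frac{\Phi g(v)}{\lambda s_v^2}+\Phi.
\]
Multiply by $\pi(v)s_v^2$ and sum over $v$.
\end{proof}

\subsection{Finding a Constant Fraction of the Sets}

\begin{proposition}[Partitioning]\label{prop:fraction}
Let $K\subseteq V$. If $\Phi$ and $\mu(N[K])/j$ are below a sufficiently small absolute constant, then $V\setminus K$ contains at least $j/288$ disjoint nonempty sets $S$ with $\psi(S)\lesssim\Phi+\mu(\partial K)/j$.
\end{proposition}

\begin{proof}
For $\omega=(h,t)$ with $t>0$, let
\[
X_\omega:=\{v\in V_+:p_v(h)>t\},\qquad B_\omega:=\{v\in V_+:|p_v(h)-t|\le R_v(h)\}.
\]
By Lemma~\ref{lem:R}, a short edge with exactly one end in $X_\omega$ has an end in $B_\omega$. The measure $\nu=\gamma\times dt$ satisfies $\nu\{\omega:v\in X_\omega\}=1$ and $\nu\{\omega:v\in B_\omega\}\le2\int R_v\,d\gamma$, as well as
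\[
\nu\{\omega:u,v\in X_\omega\}\le\int\sqrt{p_up_v}\,d\gamma=e^{-\beta^2|\theta_u-\theta_v|^2/8}.
\]
Sample a Poisson process of points $\omega$ with intensity $\nu$. Only finitely many of them have $X_\omega\cup B_\omega\ne\emptyset$. Let $\ell_v$ be the number of points with $v\in B_\omega$.

{\bf Mass.} Call $v$ \emph{good} if it lies in exactly one $X_\omega$ and this set has mass at most $5$. A vertex $v\in V_+$ lies in exactly one $X_\omega$ with probability $1/e$. The vertices $u$ with $|\theta_u-\theta_v|\le1$ have mass at most $4\sum_u\pi(u)\ip{F(u)}{\theta_v}^2\le4$. So if $X_\omega$ contains $v$ and has mass above $5$, then the remaining vertices contribute more than $1$ to its mass. The expected number of such $\omega$ is at most $je^{-\beta^2/8}\le1/100$. Hence $v$ is good with probability at least $1/3$.

The total mass is $j$, so the good vertices have mass at least $j/6$ with probability at least $1/5$. By Markov's inequality, we can fix such an outcome that also satisfies
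\begin{equation}\label{eq:ell}
\sum_v\pi(v)s_v^2\,\ell_v\lesssim\Phi j.
\end{equation}
Let $C_\omega$ consist of the good vertices $v\in X_\omega\setminus N[K]$ with $\ell_v=0$. These clusters are disjoint, and each has mass at most $5$. Their total mass is at least $j/12$ by the smallness assumptions. Merge them greedily into groups $Q$ with $1/24\le\mu(Q)\le6$, discarding mass less than $1/24$. The number of groups is between $j/144$ and $24k$. In particular, each vertex lies in $N[Q]$ for at most $24m$ groups.

{\bf Boundary.} Let $\partial_sQ$ be the set of vertices outside $Q$ that are joined to $Q$ by a short edge. We claim that a vertex $w$ lies in $\partial_sQ$ for at most $2\ell_w+\one[w\in\partial K]$ groups.

Let $u\in C_\omega$ be joined to $w$ by a short edge. As $\ell_u=0$, the vertices $u$ and $w$ are on the same side of $X_{\omega'}$ whenever $w\notin B_{\omega'}$. So among the points $\omega'$ with $w\notin B_{\omega'}$, the vertex $w$ belongs to $X_{\omega'}$ exactly when $\omega'=\omega$. It follows that at most one cluster $C_\omega$ with $w\notin B_\omega$ is joined to $w$ by a short edge. So there are at most $\ell_w+1$ such clusters in all, which proves the claim if $\ell_w\ge1$. If $\ell_w=0$, then $w$ is good and lies in $X_\omega$. Thus $w\in C_\omega$ unless $w\in N[K]$, and in that case $w\in\partial K$ because $u\notin N[K]$. This proves the claim.

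{\bf Rounding.} For a group $Q$, define $x_Q(v):=s_v^2\one[v\in Q]$ and
\[
b_Q(v):=b_0(v)\one[v\in Q]+4s_v^2\one[v\in\partial_sQ]+\epsilon^{-2}g(v)\one[v\in N[Q]].
\]
Then $\nabla x_Q(uv)\le b_Q(u)+b_Q(v)$. The three terms handle the edges inside $Q$, the short edges leaving $Q$, and the long edges leaving $Q$. By \eqref{eq:radial}, \eqref{eq:ell}, the claim and \eqref{eq:param},
\[
\sum_Q\|b_Q\|_1\lesssim\Phi j+\mu(\partial K)+m\epsilon^{-2}\lambda j\lesssim\Phi j+\mu(\partial K).
\]
So at least half of the groups have $\|b_Q\|_1\lesssim\Phi+\mu(\partial K)/j$. Since $\|x_Q\|_1\ge1/24$, Lemma~\ref{lem:level} gives the required set inside each of them.
\end{proof}

\subsection{Cores}

\begin{definition}[Core]
A nonempty set $K\subseteq V$ is a $\tau$-core if every $Y\subseteq K$ with $\pi(Y)\ge\pi(K)/3$ satisfies $\pi(\partial Y)+\tau\pi(Y)\ge\pi(\partial K)+\tau\pi(K)$.
\end{definition}

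\begin{lemma}[Core or Split]\label{lem:split}
Let $0<\tau\le\varphi\le1/100$ and $\psi(S)\le\varphi$. Then $S$ contains either a $\tau$-core with expansion at most $16\varphi$, or two disjoint nonempty sets with expansion at most $16\varphi$.
\end{lemma}

\begin{proof}
Let $K\subseteq S$ minimize $\pi(\partial K)+\tau\pi(K)$ subject to $\pi(K)\ge\pi(S)/4$. Comparison with $S$ gives $\pi(\partial K)\le2\varphi\pi(S)$, and so $\psi(K)\le8\varphi$. If $\pi(K)\ge\frac34\pi(S)$, then $K$ is a $\tau$-core. Otherwise $K'=S\setminus N[K]$ has $\pi(K')\ge\pi(S)/5$ and $\partial K'\subseteq\partial S\cup\partial K$, so $\psi(K')\le15\varphi$.
\end{proof}

\begin{lemma}[Properties of Cores]\label{lem:core}
Let $K$ be a $\tau$-core with $0<\tau\le1/3$. Then every $X\subseteq V$ satisfies
\begin{equation}\label{eq:core}
\pi(X\cap\partial K)\le\pi(K\cap\partial X)+2\psi(K)\,\pi(K\cap N[X]).
\end{equation}
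If $|K|\ge2$, then $\psi(G[K])\ge\tau$ with respect to $\pi$ conditioned on $K$.
\end{lemma}

\begin{proof}
The set $Y=K\setminus N[X]$ has $\partial Y\subseteq(\partial K\setminus X)\cup(K\cap\partial X)$. If $\pi(Y)\ge\pi(K)/3$, the definition of a core gives
\[
\pi(X\cap\partial K)+\tau\pi(K\cap N[X])\le\pi(K\cap\partial X).
\]
Otherwise $\pi(K\cap N[X])>\frac23\pi(K)$, and so $\pi(\partial K)\le2\psi(K)\pi(K\cap N[X])$. In both cases \eqref{eq:core} holds. Now let $X\subseteq K$ with $\pi(X)\le\pi(K)/2$. The first case gives $\pi(K\cap\partial X)\ge\tau\pi(X)$. The second gives $\pi(K\cap\partial X)\ge\pi(K)/6\ge\pi(X)/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higher}}

Let $L=16^9$ and $\tau=C_1\Phi$, where $C_1\ge L$ is a large absolute constant. No implied constant below depends on $C_1$. We may assume that $L\tau\le1/100$.

Choose a maximal family $K_1,\dots,K_r$ of disjoint $\tau$-cores with expansion at most $L\tau$, and let $K$ be their union. If $r\ge k$, we are done. Otherwise put $j=k-r$, and take $F$ from Lemma~\ref{lem:dual}, with $W$ the space of functions that have $\pi$-mean zero on every $K_i$.

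We first bound $\mu(K)$. The embedding $F$ vanishes on cores with one vertex. Every other core has $\lambda_2^*(G[K_i])\gtrsim\tau^2/\log a$, by Lemma~\ref{lem:core} and Theorem~\ref{thm:main}. The optimal reweightings of the graphs $G[K_i]$, scaled by $\pi(K_i)$, together form a reweighting $A$ of $G$. As $F$ has mean zero on each core,
\[
\mu(K)\lesssim\frac{\log a}{\tau^2}\,\En_A(F)\le\frac{\lambda\log a}{\tau^2}\,j\le\frac j{C_1^2}.
\]

Next we bound $\mu(\partial K)$. Summing \eqref{eq:core} over the cores gives, for every $X$,
\[
\pi(X\cap\partial K)\le2\pi(\partial X)+2L\tau\,\pi(X\cap K).
\]
Integrate this over the sets $X_t$ of Lemma~\ref{lem:level}, with $x(v)=s_v^2$ and $b=b_0$. By \eqref{eq:radial},
\[
\mu(\partial K)\le5\|b_0\|_1+2L\tau\mu(K)\lesssim\Phi j+\frac L{C_1}\Phi j\lesssim\Phi j.
\]

For $C_1$ large enough, Proposition~\ref{prop:fraction} now gives at least $j/288$ disjoint sets outside $K$, each with expansion at most $\tau$. Apply Lemma~\ref{lem:split} to all of them in nine rounds, with $\varphi=\tau,16\tau,\dots,16^8\tau$. It never returns a core, because our family is maximal. So the number of sets doubles in each round, and we end with at least $512j/288\ge j$ sets of expansion at most $L\tau$. Together with $K_1,\dots,K_r$, they show that $\psi_k(G)\le L\tau\lesssim\Phi$.\qed

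\section{Tight Examples}\label{sec:tight}

To prove Theorem~\ref{thm:tight}, it is enough to match each of the two terms separately. We describe one Gaussian construction, bound its eigenvalue and its expansion, and then choose the parameters. Neither $\lambda_k^*$ nor $\psi_k$ changes when $\pi$ is scaled, so we leave $\pi$ unnormalized.

\subsection{The Graph Construction}

Fix $0<\rho\le1/2$ and $0<w\le1$, and let $n=\max\{2k,a\}$. Let $X,Z_1,\dots,Z_a$ be independent standard Gaussian vectors in $\R^n$, and put $Y_i=\sqrt{1-\rho}\,X+\sqrt\rho\,Z_i$. Partition $\R^n$ into finitely many cells of positive measure, so finely that $\E|Y_1-\bar Y_1|^2\le\rho/a$. Here $\bar y$ denotes the Gaussian barycenter of the cell containing $y$.

The graph has one vertex for each cell, weighted by its Gaussian measure. It also has a \emph{hub} for each $a$-tuple of cells $(c_1,\dots,c_a)$. This hub is adjacent to $c_1,\dots,c_a$ and has weight $w\Pr[Y_i\in c_i\text{ for all }i]$. The edges from the hubs to their $i$-th cells form a forest, so the arboricity is at most $a$.

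\subsection{Eigenvalue and Expansion Bounds}

\begin{lemma}\label{lem:eig}
This graph has $\lambda_k^*\lesssim w\rho$.
\end{lemma}

\begin{proof}
Let $F$ map a cell to its barycenter, and a hub to the barycenter of its first cell. Charging each edge to its hub in \eqref{eq:cover} gives
\[
\|(\nabla F)^2\|_*\le w\,\E\max_i|\bar Y_i-\bar Y_1|^2\lesssim w\rho\,\big(1+\E\max_i|Z_i|^2\big)\lesssim w\rho n.
\]
So for any $A$, the form $\xi\mapsto\En_A(\ip\xi F)$ on $\R^n$ has trace $O(w\rho n)$. It is therefore $O(w\rho|\xi|^2)$ on a subspace of dimension $k\le n/2$. Also $\|\ip\xi F\|_2^2\ge\E\ip\xi{\bar Y_1}^2\ge|\xi|^2/2$.
\end{proof}

We use Borell's theorem~\cite{Bor85} in the following form (see also~\cite{IM12}): among measurable sets $U\subseteq\R^n$ of a given Gaussian measure, halfspaces maximize $\Pr[Y_1,\dots,Y_a\in U]$. Let $x,z_i,y_i$ be the first coordinates of $X,Z_i,Y_i$. Define $t_k\ge0$ by $\Pr[y_1>t_k]=1/k$, and put
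\[
\Gamma(t):=\frac{\Pr[\max_iy_i>t]}{\Pr[y_1>t]},\qquad\Gamma:=\Gamma(t_k)=1+k\Pr\big[y_1\le t_k<\max_iy_i\big].
\]

\begin{lemma}\label{lem:exp}
This graph has $\psi_k\gtrsim\min\{1,w(\Gamma-1)\}$.
\end{lemma}

\begin{proof}
The variables $W_i=y_i-(1-\rho)y_1$ for $i\ge2$ are jointly independent of $y_1$. By symmetry,
\[
\Gamma(t)=a\Pr\big[W_i\le\rho y_1\text{ for all }i\ge2\ \big|\ y_1>t\big],
\]
which is nondecreasing in $t$. So Borell's theorem, applied to the complement, shows that cells of total measure $\alpha\le1/k$ are adjacent to hubs of total weight at least $w\Gamma\alpha$.

Among $k$ disjoint sets, there is one set $S$ whose cells have measure $\alpha\le1/k$. Let $\alpha'$ be the measure of the cells in $N[S]$. A hub in $S$ has its first cell in $N[S]$, so the hubs in $S$ weigh at most $w\alpha'$. Thus
\[
\pi(\partial S)\ge(\alpha'-\alpha)+w\Gamma\alpha-w\alpha'\ge w(\Gamma-1)\alpha,\qquad\pi(S)\le\alpha+w\alpha'\le2\alpha+\pi(\partial S).
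\]
These two bounds give $\psi(S)\gtrsim\min\{1,w(\Gamma-1)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

For a small absolute constant $c\in(0,1]$, the event $\Omega$ that $z_1\le0$ and $\max_{i\ge2}z_i\ge c\sqrt{\log a}$ has constant probability. It is independent of $x$.

{\bf The first term.} Take $w=1$ and $\rho=\min\{\lambda,1/(2\log k\log a)\}$. We have $y_1\le t_k<\max_iy_i$ whenever $\Omega$ holds and $\sqrt{1-\rho}\,x$ lies in $(t_k-c\sqrt{\rho\log a},\,t_k]$. This interval is contained in $[-1,t_k]$, and $\rho t_k^2\lesssim1$. So the density of $\sqrt{1-\rho}\,x$ on it is at least a constant times $e^{-t_k^2/2}\asymp\sqrt{\log k}/k$. Hence $\Gamma-1\gtrsim\sqrt{\rho\log k\log a}$. Lemmas~\ref{lem:eig} and~\ref{lem:exp} give $\lambda_k^*\lesssim\lambda$ and $\psi_k\gtrsim\min\{1,\sqrt{\lambda\log k\log a}\}$.

{\bf The second term.} Let $C$ be an absolute constant with $c\sqrt{C\log k}>t_k+1$ for all $k$. If $\log a\ge2C\log k$, take $\rho=C\log k/\log a$ and $w=\min\{1,\lambda/\rho\}$. Now $y_1\le t_k<\max_iy_i$ whenever $\Omega$ holds and $-1\le x\le0$, so $\Gamma-1\gtrsim k$. Thus $\lambda_k^*\lesssim\lambda$ and $\psi_k\gtrsim\min\{1,\lambda k\log a/\log k\}$.

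If $\log a<2C\log k$, the second term is of order $\lambda k$. Take a star with a center of weight $\lambda$ and $2k$ leaves of weight $1/(2k)$. The indicators of the leaves have total energy at most $\lambda$, so $\lambda_k^*\le4\lambda$ by Fact~\ref{fact:disjoint}. Among $k$ disjoint nonempty sets, one avoids the center and has at most four leaves. So $\psi_k\ge\min\{1,\lambda k/2\}$.\qed

\section{Concluding Remarks}

The loss in the Cheeger inequality for vertex expansion is controlled by the density of subgraphs, and it is the same for directed and undirected graphs. The improved and higher-order inequalities are now also determined up to constant factors in terms of $k$ and $a$.

Two points remain open. The examples in Theorem~\ref{thm:tight} have nonuniform weights and large maximum degree, and we have not proved that the refinement of Theorem~\ref{thm:higher} for $d<k$ is tight. Also, Lemma~\ref{lem:split} minimizes over all large subsets, so our proof does not give a polynomial time algorithm for finding all $k$ sets.

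\begin{thebibliography}{KLLOT13}\small
\bibitem[BDX04]{BDX04} S. Boyd, P. Diaconis, L. Xiao. Fastest mixing Markov chain on a graph. \emph{SIAM Review} 46, 2004.
\bibitem[Bor85]{Bor85} C. Borell. Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z. Wahrsch. Verw. Gebiete} 70, 1985.
\bibitem[CMM06]{CMM06} E. Chlamtac, K. Makarychev, Y. Makarychev. How to play unique games using embeddings. FOCS 2006.
\bibitem[IM12]{IM12} M. Isaksson, E. Mossel. Maximally stable Gaussian partitions with discrete applications. \emph{Israel J. Math.} 189, 2012.
\bibitem[JPV22]{JPV22} V. Jain, H. T. Pham, T.-D. Vuong. Dimension reduction for maximum matchings and the fastest mixing Markov chain. 2022.
\bibitem[KLLOT13]{KLLOT13} T. C. Kwok, L. C. Lau, Y. T. Lee, S. Oveis Gharan, L. Trevisan. Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap. STOC 2013.
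\bibitem[KLT22]{KLT22} T. C. Kwok, L. C. Lau, K. C. Tung. Cheeger inequalities for vertex expansion and reweighted eigenvalues. arXiv:2203.06168 (the version quoted here); \emph{SIAM J. Comput.} 54(6), 2025.
\bibitem[KT02]{KT02} J. Kleinberg, \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships. \emph{J. ACM} 49, 2002.
\bibitem[Lau]{Lau} L. C. Lau. Book manuscript on spectral graph theory, Section 7.7, as cited in~\cite{Li26}.
\bibitem[Li26]{Li26} Y. Li. A sharp higher-order Cheeger inequality. arXiv:2609.35369.
\bibitem[LM14]{LM14} A. Louis, Y. Makarychev. Approximation algorithms for hypergraph small set expansion and small set vertex expansion. arXiv:1404.4575.
\bibitem[LOT12]{LOT12} J. R. Lee, S. Oveis Gharan, L. Trevisan. Multi-way spectral partitioning and higher-order Cheeger inequalities. STOC 2012.
\bibitem[LRTV12]{LRTV12} A. Louis, P. Raghavendra, P. Tetali, S. Vempala. Many sparse cuts via higher eigenvalues. STOC 2012.
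\bibitem[LRV13]{LRV13} A. Louis, P. Raghavendra, S. Vempala. The complexity of approximating vertex expansion. FOCS 2013.
\bibitem[LTW23]{LTW23} L. C. Lau, K. C. Tung, R. Wang. Cheeger inequalities for directed graphs and hypergraphs using reweighted eigenvalues. STOC 2023; arXiv:2211.09776.
\bibitem[OT14]{OT14} S. Oveis Gharan, L. Trevisan. Partitioning into expanders. SODA 2014.
\bibitem[OTZ22]{OTZ22} S. Olesker-Taylor, L. Zanetti. Geometric bounds on the fastest mixing Markov chain. ITCS 2022.
\bibitem[Roc05]{Roc05} S. Roch. Bounding fastest mixing. \emph{Electron. Commun. Probab.} 10, 2005.
\bibitem[SJ25]{SJ25} J. Spalding-Jamieson. Reweighted spectral partitioning works: a simple algorithm for vertex separators in special graph classes. arXiv:2506.01228.
\bibitem[SJ26]{SJ26} J. Spalding-Jamieson. Optimal average distortion for non-expansive embeddings of Euclidean metrics into the line. arXiv:2610.41945.
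\end{thebibliography}

\end{document}
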